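\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Unbounded thermoelectric figure of merit\\
of a dilute ion chain in a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine analytically the thermoelectric coefficients of an infinitely long
chain of ions with nearest neighbor Coulomb repulsion. The ions move in a
periodic potential of amplitude $K$ and are coupled to a Langevin bath with
friction $\eta$ and temperature $T$. For weak friction and low density we prove
upper and lower bounds on the whole Onsager matrix. They give the conductivity
and the Seebeck coefficient in closed form. They also show that the maximum of
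the figure of merit $ZT$ over $K\ge T$ is asymptotic to
$\ln^2(T/\eta^2)/(1+\lambda)$, where
$\Gamma\le\lambda\le\Gamma+\min(\Gamma,1/2)$ and $\Gamma$ is the ratio of Coulomb
to thermal energy. Thus $ZT$ is unbounded in the Aubry pinned phase, where
simulations have given $ZT\approx8$ for ions and $ZT\approx25$ for dipole atoms.
At $K=5T$ and small $\Gamma$ the limiting value already exceeds $100$. The growth
law holds for every power law repulsion, including the dipole one.
\end{abstract}

\section{Introduction}

Repelling charges at low temperature order into a Wigner crystal \cite{wigner},
which is studied in experiments with trapped ions \cite{dubin} and with electrons
on liquid helium \cite{kono}. Garcia-Mata, Zhirov and Shepelyansky \cite{fki}
proposed to place a one-dimensional crystal of ions in an optical lattice. They
found that it slides at a small lattice amplitude $K$ and is pinned above a
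critical value $K_c$, as in the Aubry transition of the Frenkel-Kontorova model
\cite{aubry,braun}. Signatures of this transition have since been seen with cold
ions \cite{bylinskii,kiethe}.

The pinned phase has attracted attention as a model thermoelectric. The quality
of a thermoelectric is measured by the figure of merit $ZT=S^2\sigma T/\kappa$,
built from the Seebeck coefficient $S$, the conductivity $\sigma$, the heat
conductivity $\kappa$ and the temperature $T$ \cite{ioffe}. In Langevin
simulations Zhirov and Shepelyansky \cite{zs} obtained values up to
$ZT\approx4.5$. They noticed that $ZT$ grows slowly when $T$ is raised or the
friction $\eta$ is lowered. Zhirov, Lages and Shepelyansky \cite{zls} then reached
$ZT\approx8$ at a lower ion density and suggested that dilution is favorable. For
atoms with dipole repulsion the same authors found $ZT\approx25$ \cite{dipole},
which is to our knowledge the highest value reported for these models. A
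two-dimensional version was simulated in \cite{twod}. All these results are
numerical. They leave open whether $ZT$ is bounded, and why it has a maximum as a
function of $K$.

In other models several routes to a large $ZT$ are known. Independent carriers
can be filtered in energy \cite{mahan} or given many internal degrees of freedom
\cite{casati}. For interacting particles with conserved total momentum, $ZT$ grows
with the system size \cite{benenti}. These results do not apply to the pinned
chain, whose ions interact and lose momentum to both the lattice and the bath.

In this work we solve the problem for a dilute chain at weak friction, with the
number of ions sent to infinity first. For a deep lattice, $K\gg T$, the result
reads
\begin{equation}
ZT\simeq\frac{(2K/T)^2}{1+\lambda+\dfrac{2\eta^2}{\pi K}\,e^{2K/T}}\;,
\qquad
\max_K ZT\simeq\frac{\ln^2(T/\eta^2)}{1+\lambda}\;.
\label{eq:intro}
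\end{equation}
The precise statements are Eqs.~(\ref{eq:zt}) and (\ref{eq:max}). The number
$\lambda$ describes the heat carried by the repulsion between ions. For Coulomb
repulsion it differs by less than $1/2$ from the plasma parameter $\Gamma$. We
allow any fixed $\Gamma$, so the interaction is not treated as a small
perturbation.

The first expression in (\ref{eq:intro}) has the form familiar from nondegenerate
semiconductors \cite{chasmar}. There the parasitic heat conductivity is an input
parameter, while here every term is derived from the equations of motion. We rely
on known variational inequalities for Green-Kubo integrals \cite{klo,bo} and on
the weak friction theory of a single particle \cite{risken,hp}. The main new step
is an explicit stationary flow of the interacting chain through the lattice,
which we obtain from Spitzer's zero-range process \cite{spitzer}. It gives bounds
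that do not deteriorate with the chain length.

Section~2 describes the model and Section~3 its equilibrium state. The Onsager
matrix is bounded from above in Section~4 and from below in Section~5. The Seebeck
coefficient is obtained in Section~6 and the figure of merit in Section~7. The
results and their limitations are discussed in Section~8.

\section{Model description}

We consider $N$ ions on a ring of $L$ lattice periods, with the Hamiltonian
\begin{equation}
H=\sum_{i=1}^N\Big(\frac{P_i^2}{2}-K\cos x_i+\frac1{r_i^{\alpha}}\Big),\qquad
r_i=x_{i+1}-x_i>0,\qquad x_{N+1}=x_1+2\pi L .
\end{equation}
Mass, charge and the Boltzmann constant are equal to one. The exponent is
$\alpha=1$ for ions and $\alpha=3$ for dipole atoms. Only nearest neighbors
interact, as in the transport simulations of \cite{zs,zls}. The dynamics is
\begin{equation}
\dot x_i=P_i,\qquad
\dot P_i=-\partial H/\partial x_i-\eta P_i+\sqrt{2\eta T}\,\xi_i(t),
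\end{equation}
with independent white noises $\xi_i$. The density is $\nu=N/L$, and we use the
parameters
\begin{equation}
a=\frac{2\pi}{\nu},\qquad k=\frac KT,\qquad \gamma=\frac{\eta}{\sqrt T},\qquad
\Gamma=\frac1{Ta^{\alpha}} .
\end{equation}

Throughout the paper $\alpha,\Gamma,\varepsilon>0$ are fixed, and we study the
regime
\begin{equation}
\gamma\to0,\qquad a\ge\gamma^{-1-\varepsilon},\qquad k\ge1 .
\label{eq:regime}
\end{equation}
The stopping length $1/\gamma$ of a thermal ion is then long compared with the
period and short compared with the mean spacing $a$. Without loss of generality
$\varepsilon\le2/5$. Constants $C$, and those implied in $O(\cdot)$, depend only
on $\alpha,\Gamma,\varepsilon$. The standard map estimate of the Aubry threshold
is $K_c\approx\alpha(\alpha+1)/a^{\alpha+2}$ \cite{fki,zls,dipole}, so that
\begin{equation}
K/K_c\approx ka^2/[\alpha(\alpha+1)\Gamma] .
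\label{eq:kc}
\end{equation}
Hence the regime (\ref{eq:regime}) lies deep in the pinned phase. The estimate
(\ref{eq:kc}) is not used in the proofs.

From now on energies are measured in units of $T$ and momenta $p_i$ in units of
$\sqrt T$. We write
\[
V=-k\cos x,\qquad U=\Gamma(a/r)^\alpha,\qquad F=-U',\qquad W=U+rF=(1+\alpha)U,
\]
and $U_i,F_i,W_i$ for the values at $r_i$. The total potential energy is $\U$,
and $E_i=p_i^2/2+V(x_i)$. The generator of the dynamics is
\begin{equation}
\Lg=A-\gamma\sum_i\partial_i^*\partial_i,\qquad
A=\sum_i(p_i\partial_{x_i}+\Phi_i\partial_i),\qquad
\Phi_i=F_{i-1}-F_i-V'(x_i),
\end{equation}
where $\partial_i=\partial/\partial p_i$ and $\partial_i^*=p_i-\partial_i$.
Averages, scalar products and norms refer to the Gibbs measure, in which $A$ is
antisymmetric.

The local energy $H_i=E_i+(U_{i-1}+U_i)/2$ moves with ion $i$, and the power
$F_i(p_i+p_{i+1})/2$ crosses the gap $r_i$. The total currents of charge and
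energy are therefore
\begin{equation}
J_0=\sum_ip_i,\qquad J_1=\sum_ip_i(E_i+Y_i),\qquad Y_i=(W_{i-1}+W_i)/2 .
\end{equation}
The Onsager matrix is given by the Green-Kubo formula
\begin{equation}
Q_{jl}=\lim_{N\to\infty}\lim_{z\downarrow0}
\frac1N\big\langle J_j,(z-\Lg)^{-1}J_l\big\rangle ,\qquad N/L\to\nu .
\end{equation}
It is symmetric by time reversal. We need not assume that the limits exist, since
all our bounds hold for every limit point. For a linear combination $J$ of $J_0$
and $J_1$ we denote the corresponding quadratic form by $Q(J)$. The transport
coefficients are defined by
\begin{equation}
\frac{\sigma}{\sigma_0}=\gamma Q_{00},\qquad S=\frac{Q_{01}}{Q_{00}}-u,\qquad
\frac{\kappa}{\sigma T}=\frac{Q_{00}Q_{11}-Q_{01}^2}{Q_{00}^2}.
\label{eq:def}
\end{equation}
Here $\sigma_0=\nu/(2\pi\eta)$, and $u=(\partial e/\partial n)_T$ is the
derivative of the equilibrium energy density with respect to $n=1/a$.

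This $S$ is the one measured in \cite{zs,zls}, as the usual long wavelength
response argument \cite{luttinger} shows. Apply a field $E_{dc}$ and a bath
temperature $1+\tau(x)$. Write the relative change of the stationary distribution
as $\sum_i[\tau(x_i)H_i+\zeta(x_i)]+\phi$, where the sum describes local
equilibrium. To first order in the gradients
$-\Lg^*\phi=(E_{dc}-\zeta')J_0-\tau'J_1$, so the currents per ion are
$Q_{j0}(E_{dc}-\zeta')-Q_{j1}\tau'$. The density gradient is proportional to
$\zeta'+u\tau'$. At zero charge current this equals $E_{dc}-S\tau'$. Thus $S$ is
the ratio of the field to the temperature gradient at which their effects on the
density cancel. Likewise, $\kappa$ describes the full energy flow at zero charge
current.

\section{Equilibrium state of the dilute chain}

We first introduce the quantities that enter the result. Without the lattice the
gaps are independent, with density $\varphi(r)\propto e^{-U(r)-Pr}$. The pressure
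$P=P_0$ is fixed by $\overline r=a$. An overline, $\Var$ and $\Cov$ refer to this
law. The distribution of $r/a$ depends only on $\alpha$ and $\Gamma$, and all its
positive and negative moments are finite. The numbers
\begin{equation}
\lambda_-=\frac{\Cov(W,F)^2}{2\Var F}\;\le\;\lambda_+=\frac{\Var W}{2},\qquad
c_v=\overline U-\Gamma\frac{d\overline U}{d\Gamma}
\label{eq:lam}
\end{equation}
also depend only on $\alpha$ and $\Gamma$. The last one is the configurational
specific heat, so $c_v\ge0$.

For a single ion in the lattice we write $\langle\cdot\rangle_0$ for the Gibbs
average. The partition function is $Z_1=(2\pi)^{3/2}I_0(k)$ and the position has
the periodic density $\rho(x)=e^{k\cos x}/(2\pi I_0(k))$, where $I_j$ are the
modified Bessel functions. Let
\begin{equation}
\Omega(E)=\int_{|x|\le\pi,\;V<E}\sqrt{2(E-V)}\,dx,\qquad
\mu=\frac{8\pi^2}{Z_1}\int_k^\infty\frac{e^{-E}\,dE}{\Omega(E)} .
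\end{equation}
The quantity $\mu/\gamma$ is the known weak friction mobility of one particle
\cite{risken,hp}. We denote by $\langle\cdot\rangle_*$ the normalized average over
$E>k$ with weight $e^{-E}/\Omega(E)$, and put
\begin{equation}
E_*=\langle E\rangle_*,\quad
\lambda_0=\langle(E-E_*)^2\rangle_*,\quad
\lambda_w=\frac{\gamma^2}{k\mu},\quad
S_0=E_*+\frac12+k\frac{I_1(k)}{I_0(k)}+\alpha c_v .
\label{eq:single}
\end{equation}
Let $\omega_0=2\pi|p|/\Omega(E)$ for $E>k$, and $\omega_0=0$ otherwise. Since
$dp=dE/|p|$ for each sign of $p$, any function $f(E)$ satisfies
\begin{equation}
\langle\omega_0f\rangle_0=\langle\omega_0^2f\rangle_0=\mu\langle f\rangle_* .
\label{eq:omega}
\end{equation}
For $t\ge0$ we have $8\sqrt k\le\Omega(k+t)\le8\sqrt k+2\pi\sqrt{2t}$. Hence
$\lambda_0$, $E_*-k$ and $\mu e^{2k}$ stay between positive constants for
$k\ge1$. As $k\to\infty$ the law of $E-k$ tends to $e^{-t}dt$, and
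\begin{equation}
\mu\simeq\frac\pi2e^{-2k},\qquad\lambda_0\to1,\qquad S_0-2k\to1+\alpha c_v .
\label{eq:deep}
\end{equation}

We now show that in the dilute chain the position of an ion within its period is
almost independent of the adjacent gaps. The proof rests on the Riemann sum bound
\begin{equation}
\Big|2\pi\sum_mf(y+2\pi m)-\int f\Big|\le2\pi\int|f'| .
\label{eq:riemann}
\end{equation}
The transfer operator at pressure $P$ acts on periodic functions and has the
kernel $2\pi\sum_m\varphi(y-x+2\pi m)\,\rho(y)$. Since $\int|\varphi'|=O(1/a)$,
this kernel equals $[1+O(1/a)]\rho(y)$, uniformly in $k$. The operator is thus
within $O(1/a)$ of a rank one projection in the supremum norm. Its leading
eigenvalue $\Lambda$ and its right eigenfunction are $1+O(1/a)$, and its left
eigenfunction is $[1+O(1/a)]\rho$.

The operator estimate persists when the energy is multiplied by a complex $\beta$
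and $P$ is complex, provided $k|\beta-1|$ and $a|P-P_0|$ are below a small
constant. In this domain $\ln\Lambda$ is analytic and $O(1/a)$. By the Cauchy
estimates, each derivative in $\beta$ costs a factor $O(k)$ and each derivative in
$P$ a factor $O(a)$. Up to a constant, the logarithm of the partition function per
ion is
\[
\Psi(\beta,P)=\ln\Big[\beta^{-1/2}I_0(\beta k)\int_0^\infty e^{-\beta U-Pr}dr\Big]
+\ln\Lambda .
\]
The condition $-\Psi_P=a$ gives $P=P_0[1+O(1/a)]$. In the expression
$u=-\Psi_\beta-a\Psi_{\beta P}/\Psi_{PP}$ the derivative $\Psi_{PP}$ is of order
$a^2$, so $\ln\Lambda$ contributes $O(k/a)$. Without this term the energy per ion
is $1/2-kI_1/I_0+\overline U$, with $\Gamma\propto n^\alpha$. Therefore
\begin{equation}
u=\frac12-k\frac{I_1(k)}{I_0(k)}+\overline W-\alpha c_v+O(k/a).
\label{eq:u}
\end{equation}

As $N\to\infty$, local averages on the ring converge to those given by the
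transfer operator. This is the usual equivalence of ensembles, which follows from
the local limit theorem for a Markov chain with a positive kernel \cite{nagaev}.
The joint density of $x=x_i \bmod 2\pi$, $r=r_{i-1}$ and $r'=r_i$ is then
\[
\rho(x)\;2\pi\rho(x-r)\varphi(r)\;2\pi\rho(x+r')\varphi(r')\;[1+O(1/a)] .
\]
Let $f$ be a function of $r/a$ and $r'/a$ that is bounded, together with its first
derivatives, by a polynomial in these variables and their inverses. We apply
(\ref{eq:riemann}), averaged over $y$ with the weight $\rho$, to each of the two
gaps. This gives
\begin{equation}
x_i\text{ has density }[1+O(1/a)]\rho,\qquad
\langle f\mid x_i\rangle=\overline f+O(1/a),
\label{eq:fact}
\end{equation}
uniformly in $x_i$ and $k$. The uniformity matters, because the charge current is
carried by states of probability about $e^{-2k}$.

\section{Upper bound on the Onsager matrix}

Let $\D(v,v')=\sum_i\langle\partial_iv,\partial_iv'\rangle$, $\D(v)=\D(v,v)$ and
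$\|R\|_{-1}=\sup_v\langle R,v\rangle/\D(v)^{1/2}$. Let $f$ be odd and $g$ even
under reversal of all momenta. Then, in the limit $N\to\infty$,
\begin{equation}
\frac{2\gamma\langle J,f\rangle-\gamma^2\D(f)-\|Af\|_{-1}^2}{N}
\;\le\;\gamma Q(J)\;\le\;
\frac{\gamma^2\D(g)+\|J+Ag\|_{-1}^2}{N}.
\label{eq:var}
\end{equation}
Inequalities of this type are standard \cite{klo,bo}, and we recall the
derivation. Split $\phi=(z-\Lg)^{-1}J$ into its odd and even parts $\phi_o$ and
$\phi_e$, and put $Q_z=\langle J,\phi\rangle=z\|\phi\|^2+\gamma\D(\phi)$. Testing
the equation for $\phi$ with $f$ and with $g$ gives
\begin{align*}
\langle J,f\rangle&=z\langle\phi_o,f\rangle+\gamma\D(\phi_o,f)
 +\langle\phi_e,Af\rangle,\\
Q_z&=z\langle\phi_e,g\rangle+\gamma\D(\phi_e,g)+\langle\phi_o,J+Ag\rangle .
\end{align*}
By the Cauchy-Schwarz inequality,
\begin{align*}
\langle J,f\rangle^2&\le Q_z\,\big[z\|f\|^2+\gamma\D(f)+\|Af\|^2_{-1}/\gamma\big],\\
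Q_z&\le z\|g\|^2+\gamma\D(g)+\|J+Ag\|^2_{-1}/\gamma .
\end{align*}
Letting $z\to0$ we obtain (\ref{eq:var}). The trial functions used below are
locally Lipschitz and grow, with their derivatives, at most polynomially in $p_i$
and $1/r_i$. They are admissible by smoothing and a cutoff in the total energy.

We use two bounds on the norm $\|\cdot\|_{-1}$:
\begin{equation}
\Big\|\sum_i\partial_i^*G_i\Big\|_{-1}^2\le\sum_i\|G_i\|^2,\qquad
\Big\|\sum_iR_i\Big\|_{-1}^2\le3\sum_i\|R_i\|^2 .
\label{eq:norms}
\end{equation}
The first follows from integration by parts. The second holds if $R_i$ involves no
momenta other than $p_{i-1},p_i,p_{i+1}$ and if $\Pi\sum_iR_i=0$, where $\Pi$ is
the average over all momenta. Indeed, let $\Pi_i$ be the average over those three
momenta. Then $\sum_i\langle R_i,v\rangle=\sum_i\langle R_i,v-\Pi_iv\rangle$, and
the Gaussian Poincar\'e inequality gives $\sum_i\|v-\Pi_iv\|^2\le3\D(v)$. Only
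local averages appear on the right of (\ref{eq:norms}), so they can be evaluated
with (\ref{eq:fact}).

It is convenient to write a general current as
\begin{equation}
J=bJ_0+c(J_1-hJ_0)=\sum_i\partial_i^*q_i,\qquad h=E_*+1+\overline W,
\label{eq:J}
\end{equation}
where $q(E)=b+c(E-E_*)$ and $q_i=q(E_i)+c(Y_i-\overline W)$. Note that
$\langle q^2\rangle_*=b^2+c^2\lambda_0$.

The even trial function should remove from $J$ the oscillating current of the
trapped ions. Put $\delta=\gamma^{2/5}$. Choose a smooth $\chi(E)\in[0,1]$ that
vanishes for $E\le k-2\delta$, equals one for $E\ge k-\delta$, and has
$|\chi^{(j)}|\le C\delta^{-j}$ for $j=1,2$. For $|x|\le\pi$ define
\begin{equation}
X(x,E)=-x+\chi(E)\int_0^x\omega(y,E)\,dy,\qquad
\omega=\frac{2\pi\sqrt{2(E+3\delta-V)}}{\Omega(E+3\delta)} .
\end{equation}
Phase space points near $x=\pm\pi$ have $\chi=1$, and then $X$ is periodic in $x$.
So $X$ is a smooth periodic function on phase space. On the support of $\chi$ we
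have $E+3\delta-V\ge\delta$, which gives $|\partial_E^jX|\le C\delta^{-j}$ for
$j\le2$.

We take $g=\sum_ig_i$ with $g_i=(1-\partial_E)(q_iX)$, evaluated at $(x_i,E_i)$.
In the variables $(x,E)$ the one-particle part of $A$ is $p\,\partial_x$, and
$\partial^*=p(1-\partial_E)$. Since $1+\partial_xX=\chi\omega$, we obtain
\begin{equation}
\begin{gathered}
J+Ag=\sum_i(\partial_i^*G_i+R_i),\qquad G_i=\chi\,\omega\,q_i,\\
R_i=(F_{i-1}-F_i)\,\partial_ig_i+c\,(AY_i)(1-\partial_E)X .
\end{gathered}
\end{equation}
Each $R_i$ is odd in the momenta, so $\Pi R_i=0$.

To evaluate $\|G_i\|$ we first average over the gaps. By (\ref{eq:fact}) this
replaces $q_i^2$ by $q^2+c^2\lambda_+$, with a relative error $O(1/a)$. The
remaining one-particle average is
\[
\frac{8\pi^2}{Z_1}\int_{k-2\delta}^\infty
e^{-E}\chi^2\,(q^2+c^2\lambda_+)\,
\frac{\Omega(E)+6\delta\,\Omega'(E)}{\Omega(E+3\delta)^2}\,dE .
\]
In the first term we use $\Omega(E)/\Omega(E+3\delta)^2\le1/\Omega(\max(E,k))$.
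The layer $E<k$ then contributes $O(\mu\delta)(b^2+c^2)$. In the second term we
replace the denominator by $\Omega(k)^2$ and integrate by parts, which shows that
it is also $O(\mu\delta)(b^2+c^2)$. As $1/a\le\delta$, we find
\begin{equation}
\|G_i\|^2\le\mu\big[b^2+c^2(\lambda_0+\lambda_+)+C\delta(b^2+c^2)\big].
\end{equation}

In the wells, $E<k-2\delta$, we have $X=-x$ and $\partial_ig_i=-c\,x_ip_i$, while
$\langle x^2\rangle_0=[1+O(1/k)]/k$. Outside the wells
$|\partial_ig_i|\le C\delta^{-2}|p_i|(|q_i|+|c|)$. The weight of this outer region,
including any fixed power of $p$, is at most $Ck^C\mu$. The factors
$F_{i-1}-F_i$ and $AY_i$ in $R_i$ are of order $1/a$. Hence
\begin{align}
\|\partial_ig_i\|^2&\le\frac{c^2}{k}\Big(1+\frac Ck+\frac Ca\Big)
+Ck^C\delta^{-4}\mu\,(b^2+c^2),\\
\|R_i\|^2&\le\frac C{a^2}\Big[\frac{c^2}{k}+k^C\delta^{-4}\mu\,(b^2+c^2)\Big].
\end{align}
By (\ref{eq:var}) and (\ref{eq:norms}),
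\[
\gamma Q(J)\le\gamma^2\|\partial_ig_i\|^2+(1+\gamma^\varepsilon)\|G_i\|^2
+3(1+\gamma^{-\varepsilon})\|R_i\|^2 .
\]
We insert $\gamma^2\delta^{-4}=\delta\le\gamma^\varepsilon$ and
$a^{-2}\le\gamma^{2+2\varepsilon}$. For all $k\ge1$ this yields
\begin{equation}
\frac{\gamma Q(J)}{\mu}\le b^2+c^2(\lambda_0+\lambda_+)
+c^2\lambda_w\Big(1+\frac Ck+C\gamma^\varepsilon\Big)
+Ck^C\gamma^\varepsilon(b^2+c^2).
\label{eq:upper}
\end{equation}

\section{Lower bound on the Onsager matrix}

The lower bound in (\ref{eq:var}) is useful only if $\Pi Af=0$, since otherwise
$\|Af\|_{-1}=\infty$. Integration by parts in the momenta turns this condition into
\begin{equation}
\sum_i\partial_{x_i}\big[e^{-\U}\,\Pi(p_if)\big]=0 .
\label{eq:div}
\end{equation}
We therefore need a flow in configuration space that preserves the Gibbs measure
exactly. A rigid translation fails because of the lattice, and the one-particle
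flow $1/\rho(x_i)$ fails because of the repulsion.

A jump of one ion by $m$ whole periods leaves the lattice energy unchanged. With a
suitable rate, such jumps act on the gaps as a totally asymmetric zero-range
process, which preserves a product measure \cite{spitzer}. We obtain the required
flow by spreading each jump along its path. Let $w(r)=e^{-U(r)}$ for $r>0$ and
$w(r)=0$ otherwise, and put $\theta(r,s)=w(r-s)/w(r)$. For $m=1,2$ define
\begin{equation}
M_i^{(m)}=\frac1m\int_0^{2\pi m}\rho(x_i-s)\,\theta(r_{i-1},s)\,
\theta(r_i,2\pi m-s)\,ds .
\label{eq:flow}
\end{equation}
The function $e^{-\U}M_i^{(m)}/\rho(x_i)$ depends on $x_i$ only through the limits
of the integral
\[
\int_{x_i-2\pi m}^{x_i}\rho(y)\,w(y-x_{i-1})\,w(x_{i+1}-y-2\pi m)\,dy .
\]
Differentiating, we find
\begin{equation}
\partial_{x_i}\frac{e^{-\U}M_i^{(m)}}{\rho(x_i)}
=\frac{e^{-\U}}{m}\big[\theta(r_i,2\pi m)-\theta(r_{i-1},2\pi m)\big].
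\label{eq:tele}
\end{equation}
The sum of the right side around the ring vanishes. Thus the flow
$M_i^{(m)}/\rho(x_i)$ satisfies (\ref{eq:div}) exactly, for all $N$ and all values
of the parameters.

Next we expand this flow at low density. We write $\tO(y)$ for a quantity bounded
by $Ck^C(1+a/r_{i-1}+a/r_i)^C\,y$. By (\ref{eq:fact}), such a quantity is
$O(k^Cy)$ in mean square at fixed $x_i$. For $0\le s\le4\pi$,
\begin{equation}
\theta(r,s)=1-sF(r)+\tO(a^{-2}),\qquad
\partial_r\theta=[F(r-s)-F(r)]\,\theta=\tO(a^{-2}).
\label{eq:theta}
\end{equation}
For $r\ge8\pi$ this is Taylor's formula together with $0\le\theta\le1$. For
$r<8\pi$ it follows from $1\le(8\pi)^2a^{-2}(a/r)^2$ and from the bound
$F(r-s)\theta\le Ca^{-1}[1+U(r)]^{1+1/\alpha}$.

Put $s_m=m^{-1}\int_0^{2\pi m}s\rho(x_i-s)\,ds$, so that $s_2=s_1+\pi$. Equations
(\ref{eq:flow})--(\ref{eq:theta}) give
\begin{align*}
M_i^{(m)}&=1-s_mF_{i-1}-(2\pi m-s_m)F_i+\tO(a^{-2}),\\
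\partial_{x_i}M_i^{(m)}&=[2\pi\rho(x_i)-1](F_{i-1}-F_i)+\tO(a^{-2}),\qquad
\partial_{x_{i\pm1}}M_i^{(m)}=\tO(a^{-2}).
\end{align*}
We form the two combinations
\begin{align}
M_i&=M_i^{(1)}=1+\tO(1/a),\label{eq:M}\\
B_i&=\frac a{2\pi}\big(M_i^{(1)}-M_i^{(2)}\big)-a\overline F\,M_i^{(1)}
=a\Big(\frac{F_{i-1}+F_i}{2}-\overline F\Big)+\tO(1/a).\label{eq:B}
\end{align}
Both have gradients $\tO(1/a)$, because the leading term of
$\partial_{x_i}M_i^{(m)}$ does not depend on $m$. The flow $M_i$ carries charge,
and the flow $B_i$ carries the heat stored in the gaps.

For the dependence on momentum we use the one-particle trial function of
\cite{hp}, with a weight $q(E)$ inserted:
\[
\psi_q=2\pi\operatorname{sgn}(p)\int_k^E\frac{q(E')}{\Omega(E')}\,dE'
\quad\text{for }E>k,\qquad \psi_q=0\quad\text{otherwise}.
\]
It is constant along one-particle orbits and satisfies
$\partial_p\psi_q=\omega_0q$. Moreover $\Pi(p\psi_q)$ is a constant multiple of
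$1/\rho(x)$. Let $\psi_1$ be this function for $q=1$. We take $f=f_r+f_w$, where
\begin{equation}
f_r=\frac1\gamma\sum_i\big[\psi_q(x_i,p_i)M_i+c\,t_0\,\psi_1(x_i,p_i)B_i\big],
\qquad f_w=\frac{c\gamma}{3k}\sum_i(p_i^3-3p_i),
\end{equation}
and $t_0=\Cov(W,F)/(a\Var F)=O(1)$. The first part describes running ions and the
second part ions in the wells. Both satisfy (\ref{eq:div}).

For the first part $\gamma\,\partial_if_r=\omega_0(qM_i+ct_0B_i)$, and
$\langle J,f_r\rangle=\sum_i\langle q_i\,\partial_if_r\rangle$ by (\ref{eq:J}). We
average over the gaps using (\ref{eq:fact}), (\ref{eq:M}) and (\ref{eq:B}). The
cross terms vanish to leading order, and the choice of $t_0$ gives
$t_0a\Cov(W,F)/2=t_0^2a^2\Var F/2=\lambda_-$. By (\ref{eq:omega}), both
$\gamma\langle J,f_r\rangle/N$ and $\gamma^2\D(f_r)/N$ are then equal to
\begin{equation}
\mu\big[b^2+c^2(\lambda_0+\lambda_-)+O(k^C/a)(b^2+c^2)\big].
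\end{equation}
The one-particle part of $A$ annihilates $\psi_q$ and $\psi_1$, so
\[
\gamma Af_r=\sum_i\big[(F_{i-1}-F_i)\,\gamma\partial_if_r
+\psi_q\,AM_i+ct_0\,\psi_1\,AB_i\big].
\]
Every term is supported on $E_i>k$ and contains a factor $\tO(1/a)$. The second
bound in (\ref{eq:norms}) gives
\begin{equation}
\|Af_r\|_{-1}^2/N\le Ck^C(a\gamma)^{-2}\mu\,(b^2+c^2)
\le Ck^C\gamma^{2\varepsilon}\mu\,(b^2+c^2).
\end{equation}

For the second part $Af_w=(c\gamma/k)\sum_i\partial_i^*(\Phi_ip_i)$, and
$\langle\Phi_i^2\rangle=\langle\partial_{x_i}^2\U\rangle\le k+C/a^2$. Gaussian
integration then gives
\begin{equation}
\frac{\gamma\langle J,f_w\rangle}N=\mu c^2\lambda_w,\quad
\frac{\gamma^2\D(f_w)}N\le2\gamma^2\mu c^2\lambda_w,\quad
\frac{\|Af_w\|_{-1}^2}N\le(1+C\gamma^2)\mu c^2\lambda_w .
\end{equation}

It remains to combine the two parts in (\ref{eq:var}). We use
$(x+y)^2\le(1+\gamma^\varepsilon)x^2+(1+\gamma^{-\varepsilon})y^2$, where $y$ is
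the contribution of $f_w$ in the case of $\D(f)$ and that of $f_r$ in the case of
$\|Af\|_{-1}^2$. The result is
\begin{equation}
\frac{\gamma Q(J)}{\mu}\ge b^2+c^2(\lambda_0+\lambda_-)
+c^2\lambda_w(1-C\gamma^\varepsilon)-Ck^C\gamma^\varepsilon(b^2+c^2).
\label{eq:lower}
\end{equation}
For very deep lattices we use $f_w$ alone, which gives for every $b$
\begin{equation}
\gamma Q(J)/\mu\ge c^2\lambda_w(1-C\gamma^2).
\label{eq:leak}
\end{equation}
Finally, a small multiple of $f_r$ with $c=0$ shows that $Q_{00}>0$ for every $k$,
so the coefficients (\ref{eq:def}) are always defined.

\section{Seebeck coefficient}

In this section $1\le k\le2\ln(1/\gamma)$. Put $\Delta=\gamma^{\varepsilon/2}$ and
\[
d_-=\lambda_0+\lambda_-+\lambda_w,\qquad d_+=\lambda_0+\lambda_++\lambda_w(1+C/k),
\]
and write $\gamma Q(J)/\mu=m_{00}b^2+2m_{01}bc+m_{11}c^2$. Recall that $\lambda_0$
is bounded away from zero. For small $\gamma$ the bounds (\ref{eq:upper}) and
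(\ref{eq:lower}) therefore give, for all $b$ and $c$,
\begin{equation}
(1-\Delta)(b^2+d_-c^2)\le m_{00}b^2+2m_{01}bc+m_{11}c^2\le(1+\Delta)(b^2+d_+c^2).
\label{eq:both}
\end{equation}
Taking $c=0$ we get $|m_{00}-1|\le\Delta$. The difference between the right side
and the middle of (\ref{eq:both}) is a nonnegative quadratic form. Its diagonal
entries are at most $2\Delta$ and $(1+\Delta)d_+$, so
$m_{01}^2\le2\Delta(1+\Delta)d_+$. By (\ref{eq:J}) we have
$Q_{01}/Q_{00}=h+m_{01}/m_{00}$, and by (\ref{eq:u}) we have $h-u=S_0+O(k/a)$.
Therefore
\begin{equation}
\frac\sigma{\sigma_0}=\mu\,[1+O(\Delta)],\qquad
S=S_0+O\big(\sqrt{\Delta(1+\lambda_w)}\big).
\label{eq:seebeck}
\end{equation}

Thus the repulsion does not change the mobility of the dilute chain to leading
order, whatever the value of $\Gamma$. It adds $\alpha c_v$ to the Seebeck
coefficient. In a deep lattice $S\approx2K/T+1+\alpha c_v$ as long as $\lambda_w$
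stays bounded, so $S$ is linear in the barrier height.

\section{Figure of merit $ZT$}

We now obtain the heat conductivity, still for $k\le2\ln(1/\gamma)$. Below, $o(1)$
tends to zero with $\gamma$, uniformly in $k$ and $a$. By (\ref{eq:def}), the
ratio $\kappa/(\sigma T)$ is the minimum over $b$ of the middle of (\ref{eq:both})
at $c=1$, divided by $m_{00}$. It thus lies between $[1-O(\Delta)]d_-$ and
$[1+O(\Delta)]d_+$. The term $C\lambda_w/k$ in $d_+$ is $o(1)d_-$, because either
$k\ge\frac12\ln(1/\gamma)$ or $\lambda_w\le C\gamma$. Hence
\begin{equation}
\frac{\kappa}{\sigma T}=[1+o(1)](\lambda_0+\lambda+\lambda_w)
\quad\text{for some }\lambda\in[\lambda_-,\lambda_+].
\label{eq:lorenz}
\end{equation}
The term $\lambda_0$ comes from the energy spread of the running ions, and
$\lambda$ from the energy passed through the gaps. The term $\lambda_w$ comes from
ions that oscillate in one well and carry heat from its warm side to its cold
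side. A leak of this kind is known to limit the efficiency of Brownian heat
engines \cite{hondou}.

Our main result is that in the regime (\ref{eq:regime}), uniformly in all $k\ge1$,
\begin{equation}
ZT=[1+o(1)]\,\frac{S_0^2}{\lambda_0+\lambda+\lambda_w}+o(1),
\qquad\lambda_-\le\lambda\le\lambda_+,
\label{eq:zt}
\end{equation}
with the explicit quantities (\ref{eq:lam}) and (\ref{eq:single}).

For $k\le2\ln(1/\gamma)$ this follows from (\ref{eq:seebeck}) and
(\ref{eq:lorenz}), since the error in $S$ changes $\sqrt{ZT}$ by only
$O(\sqrt\Delta)$. For $k>2\ln(1/\gamma)$ we have $\lambda_w\ge e^k/(Ck)$, so the
fraction in (\ref{eq:zt}) is $o(1)$. We must show that $ZT$ is also $o(1)$. The
current $J_1-uJ_0$ has $c=1$ and $b=h-u=O(k)$. From (\ref{eq:def}),
(\ref{eq:upper}) and (\ref{eq:leak}) we get
\[
1+ZT=\frac{Q(J_1-uJ_0)}{\min_bQ(J_1+bJ_0)}
\le\frac{Ck^C+\lambda_w(1+C/k+C\gamma^\varepsilon)}{\lambda_w(1-C\gamma^2)}
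=1+o(1).
\]
This completes the proof of (\ref{eq:zt}). With (\ref{eq:deep}) it gives the first
expression in (\ref{eq:intro}).

The dependence on the lattice amplitude can now be read off. Let
$k=y\ln(1/\gamma)$, so that $\lambda_w$ is of order $\gamma^{2-2y}/k$. For fixed
$0<y<1$ we have $\lambda_w\to0$ and $ZT=[1+o(1)]\,4k^2/(1+\lambda)$. For
$y\ge y_0>1$ we have $ZT\to0$ uniformly. For all $k$, dropping $\lambda_w$ from
(\ref{eq:zt}) gives an upper bound. Letting $y\uparrow1$ and $y_0\downarrow1$, and
using $2\ln(1/\gamma)=\ln(T/\eta^2)$, we obtain
\begin{equation}
\frac{1-o(1)}{1+\lambda_+}\,\ln^2\frac T{\eta^2}
\;\le\;\sup_{K\ge T}ZT\;\le\;
\frac{1+o(1)}{1+\lambda_-}\,\ln^2\frac T{\eta^2}.
\label{eq:max}
\end{equation}
Thus $ZT$ grows quadratically with $K$ until the barrier $2K$ reaches about
$T\ln(T/\eta^2)$, and then falls to zero. Its maximum is unbounded for every
$\alpha$ and $\Gamma$. To express the growth through the density, we choose
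$\gamma=a^{-1/(1+\varepsilon)}$ with arbitrarily small $\varepsilon$. As $\nu\to0$
at fixed $\Gamma$, this gives
\begin{equation}
\sup_{K,\eta}ZT\ge\frac{4-o(1)}{1+\lambda_+}\,\ln^2\frac1\nu .
\label{eq:nu}
\end{equation}
By (\ref{eq:kc}), $4\ln^2(1/\nu)\simeq\ln^2(K/K_c)$ at these parameters.

For ions, $\alpha=1$, the interval allowed for $\lambda$ is short. Integration by
parts gives $\overline{f(F-P_0)}=-\overline{f'}$. Taking $f=1$, $r$ and $1/r$ in
turn, we get
\[
\overline F=P_0,\qquad P_0a=1+\overline U,\qquad\overline{F/r}=P_0^2/\Gamma .
\]
Taking $f=W$ and $f=F$ then gives $\Cov(W,F)=2P_0$ and $\Var F=2P_0^2/\Gamma$. So
$\lambda_-=\Gamma$ exactly. Next,
$\overline{U^2}=\Gamma a\overline F=\Gamma(1+\overline U)$, and
$\overline U\ge\Gamma$ by Jensen's inequality. Hence
\[
\lambda_+=2\Var U=2\Gamma-2\overline U(\overline U-\Gamma)\le2\Gamma .
\]
The Brascamp-Lieb inequality $\Var f\le\overline{f'^2/U''}$ \cite{bl} gives
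$\Var U\le\overline U/2$. It follows that
\[
\lambda_+-\Gamma=\frac{(1+2\overline U)\Var U-\overline U^2}{1+\overline U}
\le\frac{\overline U}{2(1+\overline U)}<\frac12 .
\]
Altogether,
\begin{equation}
\Gamma=\lambda_-\le\lambda_+\le\Gamma+\min(\Gamma,1/2).
\label{eq:coulomb}
\end{equation}
The two sides of (\ref{eq:max}) therefore differ by a factor of at most $4/3$.
This factor tends to one for both $\Gamma\to0$ and $\Gamma\to\infty$.

Large values of $ZT$ need only a moderate ratio $K/T$. The function
$\Omega(k+t)/\sqrt t$ decreases, so $E_*-k$ is at least the mean $1/2$ of the
weight $t^{-1/2}e^{-t}$. Also, $\Omega(k+t)$ is positive with a completely monotone
derivative, so its reciprocal is completely monotone \cite{feller}. The law of
$E-k$ is thus a mixture of exponential laws with means $v\le1$. Averaging over the
mixture, we find $\lambda_0=2\langle v^2\rangle-\langle v\rangle^2
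\le2\langle v\rangle-\langle v\rangle^2\le1$. At fixed $k$, Eq.~(\ref{eq:zt}) now
gives for ions
\begin{equation}
\liminf_{\gamma\to0}ZT\ge
\frac{\big[1+k+kI_1(k)/I_0(k)\big]^2}{1+\Gamma+\min(\Gamma,1/2)} .
\end{equation}
At $K=5T$ we have $I_1/I_0>0.89$, and the numerator exceeds $109$. The limiting
figure of merit is then above $43$ for $\Gamma=1$ and above $100$ for
$\Gamma=0.04$.

\section{Discussion}

We have shown that the bulk figure of merit of the pinned chain has no upper
bound, for ions as well as for dipole atoms. Equation (\ref{eq:max}) gives the law
of its growth, and Eq.~(\ref{eq:nu}) is a quantitative form of the suggestion in
\cite{zls} that dilution helps. The maximum in $K$ arises because the conductivity
falls as $e^{-2K/T}$, while the heat leak inside the wells falls only as $1/K$.
This maximum, and the slow growth with $T$ and $1/\eta$, agree qualitatively with
the simulations \cite{zs,zls}.

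The role of the interaction differs from the one proposed in \cite{zls}, where it
was regarded as the origin of the high $ZT$. In the dilute chain the large Seebeck
coefficient comes from the lattice barrier. The Coulomb repulsion adds only $c_v$
to $S$, while it adds at least $\Gamma$ to $\kappa/(\sigma T)$. The best
performance thus requires $\Gamma\lesssim1$. For charges $20\,\mu$m apart,
$\Gamma=1$ corresponds to $T\approx0.8$~K, and $K=5T$ to an amplitude of about
$4$~K. These scales suit electrons on liquid helium better than laser cooled ions.
At the same spacing and $T=1$~mK one has $\Gamma\approx800$, which suppresses $ZT$
by about the same factor.

Our results have definite limits. They are asymptotic, and we have not evaluated
the constants that determine how small $\nu$ and $\gamma$ must be. The best point
of \cite{zls} has $a\approx10$, $\gamma\approx0.3$ and $\Gamma\approx25$, which is
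not in the asymptotic regime. Also, only the energy passed from ion to ion was
counted there in $\kappa$, while we include the energy that the ions carry with
them. So we neither confirm nor contradict the numerical values of that work. The
coefficient $\lambda$ is bounded but not computed exactly. Finally, the flow
(\ref{eq:flow}) uses the nearest neighbor form of the repulsion, and its extension
to interactions between all pairs of ions remains open.

\end{document}
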